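\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\Dqc}{D_{\operatorname{qc}}}
\newcommand{\Db}{D^b_{\operatorname{coh}}}
\newcommand{\gen}[1]{\langle #1\rangle}
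\newcommand{\Gen}[1]{\overline{\langle #1\rangle}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\coker}{coker}

\title[Elementary descent for strong generation]{Elementary descent for strong generation \\ of coherent algebras over schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of De Deyn, Lank and Manali Rahul that strong generation for a coherent algebra over a separated Noetherian scheme descends along fppf and h coverings. It rests on two explicit exact sequences and on textbook commutative algebra. These replace the descendability theorem of Bhatt--Scholze, Neeman's theorem on open immersions and Nagata compactification. No derived tensor product occurs, and as a result the algebra need not be flat in the case of h coverings. We also recover the Zariski and \'etale statements.
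\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A triangulated category is strongly generated when all of its objects can be built from a single one with a bounded number of cones. For derived categories of schemes, the most successful way to find such an object is to find it on a cover and then descend. This is how Neeman \cite{Nee21} and Aoki \cite{Aok21} treated large classes of singular schemes. Both work with \emph{strong $\oplus$-generators}, for which arbitrary coproducts are allowed in the building process; see \S\ref{sec:generation}.

De Deyn, Lank and Manali Rahul \cite{DLM24} extended this descent to a scheme $X$ equipped with a coherent, possibly noncommutative, $\cO_X$-algebra $\cA$. Their proof, like Aoki's, draws on several substantial theorems. Our aim is to show that none of them is needed.

\subsection{Descent for Grothendieck topologies}

The main result is the following form of \cite[Theorem B]{DLM24}. There, condition (3) is included only when $\cA$ is flat over $X$. The case $\cA=\cO_X$ goes back to \cite[Theorem 5.1]{Aok21}.

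\begin{introthm}[see Theorem \ref{thm:main}]\label{intro:main}
For a coherent algebra $\cA$ over a separated Noetherian scheme $X$, the following conditions are equivalent:
\begin{enumerate}
\item some object of $\Db(\cA)$ is a strong $\oplus$-generator of $\Dqc(\cA)$,
\item for some fppf covering $\{f_i\colon X_i\to X\}_i$, every $f_i^\ast\cA$ satisfies (1),
\item for some finite h covering $\{f_i\colon X_i\to X\}_i$, every $f_i^\ast\cA$ satisfies (1).
\end{enumerate}
\end{introthm}

We keep Aoki's division of the problem into two parts. For a cover $f\colon Y\to X$, one shows that the pushforward of a bounded coherent complex is built from coproducts of a coherent one, and that every complex on $X$ is built from pushforwards in a bounded number of steps.

In \cite{Aok21,DLM24}, the first part combines Nagata compactification, coherence of proper direct images and \cite[Theorem 6.2]{Nee21}, which is proved by approximation techniques. The second part uses the descendability of h covers \cite[Proposition 11.25]{BS17}. Both are transferred to $\cA$ in \cite{DLM24} through a tensor action and a projection formula, and this is where flatness enters. The later treatments that we know of still quote Neeman and Aoki for the first part \cite{DLM25}, or Bhatt--Scholze for the second \cite{Lan26}.

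We prove both parts directly.
\begin{itemize}
\item An affine scheme of finite type over $X$ is closed in some $\mathbb{A}^n_X$. The variables can then be removed one at a time with the two-term resolution \eqref{eq:resolution}. This gives the first part (\S\ref{sec:push}).
\item The identity $vu=1$ between the two shift operators on sequences gives the exact sequence \eqref{eq:shift}. It allows one to pass from the rings $S[t]$ and $S[t^{-1}]$ to $S$. A maximal counterexample to the second part is therefore a valuation ring with algebraically closed fraction field, and over such a ring the cover has a section (\S\ref{sec:affine}).
\end{itemize}
Apart from generalities on derived categories, the deepest facts used are the Nullstellensatz, Noether normalization, going-down, openness of fppf morphisms, and the existence of discrete valuation rings dominating a Noetherian local domain.

Several of the tools are old. The two-term resolution is a variant of Swan's argument for the syzygy theorem over a Noetherian ring; see \cite[Chapter II, \S5]{Lam06}. The use of Zorn's lemma is modelled on the classical construction of valuation rings. The existence of sections over these rings is known from \cite{GL01,GK15}, and we include a proof. To our knowledge, what is new is the use of these tools, together with \eqref{eq:shift}, to prove the two parts above.

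\subsection{\'Etale and Zariski locality}

The two companion statements \cite[Theorems C and A]{DLM24} follow with little extra work. The first says that condition (1) is \'etale local (Theorem \ref{thm:etale}). The second is Zariski locality for strong generators of $\Db(\cA)$ itself (Theorem \ref{thm:small}). We do not revisit the results of \cite{DLM24} on proper descent, stalks or Azumaya algebras.

\subsection{Notation}

Modules are right modules. For $f\colon Y\to X$ we put $\cA_Y:=f^\ast\cA$. For an algebra $A$ over a commutative ring $R$ and a commutative $R$-algebra $S$ we put $A_S:=A\otimes_RS$. Neither construction is derived. The direct sum of countably many copies of $M$ is written $M^{(\NN)}$, or $M[T]$ when we wish to view its elements as polynomials.

\section{Preliminaries}

We fix terminology and list the formal properties that will be used.

\subsection{Generation}\label{sec:generation}

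These notions come from \cite{BVdB03}. Let $\cS$ be a class of objects in a triangulated category $\cT$. Its closure under shifts, finite coproducts and direct summands is $\gen{\cS}_1$. For $n>1$, $\gen{\cS}_n$ is the same closure of the class of cones of morphisms from $\gen{\cS}_{n-1}$ to $\gen{\cS}_1$. The union $\gen{\cS}$ of these classes is a thick subcategory. Allowing all small coproducts defines $\Gen{\cS}_n$. An object $G$ is a \textbf{strong generator} if $\cT=\gen{G}_n$ for some $n$, and a \textbf{strong $\oplus$-generator} if $\cT=\Gen{G}_n$ for some $n$.

The following standard rules will be used without comment.
\begin{itemize}
\item If two terms of a distinguished triangle lie in $\gen{\cS}_m$ and $\gen{\cS}_n$, then the third lies in $\gen{\cS}_{m+n}$. Hence $\cS'\subseteq\gen{\cS}_m$ implies $\gen{\cS'}_n\subseteq\gen{\cS}_{mn}$.
\item A triangulated functor $F$ sends $\gen{\cS}_n$ into $\gen{F\cS}_n$.
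\end{itemize}
They also hold for $\Gen{-}_n$, provided that $F$ preserves coproducts. By the first rule, each term of an exact sequence of complexes $0\to E_0\to\cdots\to E_n\to0$ lies in $\gen{\cS}_n$ in the derived category, where $\cS$ consists of the other terms.

\subsection{Coherent algebras}

Let $\cA$ be a coherent algebra over a locally Noetherian scheme $X$. Inside the derived category of $\cA$-modules, $\Dqc(\cA)$ consists of the complexes with quasi-coherent cohomology and $\Db(\cA)$ of those with bounded and coherent cohomology.

When $X$ is separated and Noetherian, we make the usual identification $\Dqc(\cA)=D(\Qcoh\cA)$; see \cite[Corollary 5.5]{BN93} and \cite[\S2.2]{DLM24}. For an affine morphism $f\colon Y\to X$ of such schemes, $f_\ast\colon\Dqc(\cA_Y)\to\Dqc(\cA)$ is then computed termwise and preserves coproducts. If $X$ is affine, it is restriction of scalars.

\subsection{h topology}

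A morphism is \textbf{submersive} if it is surjective and its target carries the quotient topology. An \textbf{h cover} of a Noetherian scheme $X$ is a finite type morphism $Y\to X$ all of whose base changes are submersive. A \textbf{finite h covering} is a finite family $\{X_i\to X\}_i$ for which $\coprod_iX_i\to X$ is an h cover.

The class of h covers is stable under composition and under Noetherian base change. It contains the flat surjections of finite type, as these are universally open.

\section{Pushing forward from an affine scheme}\label{sec:push}

In this section $X$ is a separated Noetherian scheme and $\cA$ is a coherent $\cO_X$-algebra. We start with two lemmas.

\begin{lemma}\label{lem:embed}
Let $f\colon Y\to X$ be of finite type, with $Y$ an affine scheme. Then $f$ is affine, and there is a surjection of $\cO_X$-algebras $\cO_X[t_1,\dots,t_n]\to f_\ast\cO_Y$.
\end{lemma}

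\begin{proof}
As $X$ is separated, the graph $Y\to X\times_{\ZZ}Y$ is a closed immersion. So for an affine open $U\subseteq X$, the scheme $f^{-1}U$ is affine and $\cO(U)\otimes_{\ZZ}\cO(Y)\to\cO(f^{-1}U)$ is surjective. The finitely generated $\cO(U)$-algebra $\cO(f^{-1}U)$ is therefore generated by finitely many elements of $\cO(Y)$. Collect these elements over a finite affine open cover of $X$ and send the $t_i$ to them.
\end{proof}

\begin{lemma}\label{lem:polynomial}
Let $M$ be a quasi-coherent $\cA[t_1,\dots,t_n]$-module of finite type. Then $M\in\gen{G^{(\NN)}}\subseteq\Dqc(\cA)$ for some coherent $\cA$-module $G$.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Put $\cB:=\cA[t_1,\dots,t_{n-1}]$ and $t:=t_n$. Since $M$ is the filtered union of its coherent $\cO_X$-submodules, it is generated over $\cB[t]$ by a quasi-coherent $\cB$-submodule $M_0$ of finite type. Let $M_j:=M_0+M_0t+\dots+M_0t^j$. Multiplication by $t$ gives surjections
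\[
M_0\to M_1/M_0\to M_2/M_1\to\cdots.
\]
By Hilbert's basis theorem $M_0$ is a Noetherian object of $\Qcoh\cB$. So there is an $e\geq1$ such that these maps are isomorphisms from $M_e/M_{e-1}$ onwards. We claim that the sequence
\begin{equation}\label{eq:resolution}
0\to M_{e-1}[T]\xrightarrow{\ \delta\ }M_e[T]\xrightarrow{\ \pi\ }M\to0,
\end{equation}
where $\delta(mT^i)=mT^{i+1}-(mt)T^i$ and $\pi(mT^i)=mt^i$, is exact.

We check this on sections over an affine open. Clearly $\pi\delta=0$ and $\pi$ is surjective, and $\delta$ is injective because it preserves leading coefficients. Let $p=\sum_{i\leq s}m_iT^i$ lie in $\ker\pi$. If $s=0$, then $p=0$. If $s\geq1$, then $m_st^s\in M_{e+s-1}$, so $m_s\in M_{e-1}$ by the choice of $e$. Subtracting $\delta(m_sT^{s-1})$ from $p$ lowers $s$. This proves the claim.

By induction, $M_{e-1}\oplus M_e\in\gen{G^{(\NN)}}$ for some coherent $G$. The exact functor $(-)^{(\NN)}$ sends $G^{(\NN)}$ to an isomorphic object, so it preserves $\gen{G^{(\NN)}}$. Thus the first two terms of \eqref{eq:resolution} lie in $\gen{G^{(\NN)}}$, and so does $M$.
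\end{proof}

The following is the case of \cite[Theorem 3.5]{Aok21} and \cite[Proposition 5.4]{DLM24} that we need.

\begin{proposition}\label{prop:push}
Let $f\colon Y\to X$ be of finite type, with $Y$ an affine scheme. For every $H\in\Db(\cA_Y)$ there are a coherent $\cA$-module $G$ and an integer $m$ with $f_\ast H\in\gen{G^{(\NN)}}_m\subseteq\Gen{G}_m$.
\end{proposition}

\begin{proof}
Let $F$ be the direct sum of the cohomology sheaves of $H$, so that $f_\ast H\in\gen{f_\ast F}$. By Lemma \ref{lem:embed}, $f_\ast F$ is a quasi-coherent module of finite type over some $\cA[t_1,\dots,t_n]$. Apply Lemma \ref{lem:polynomial}.
\end{proof}

\section{Building complexes along an affine h cover}\label{sec:affine}

In this section $R\to B$ is a map of commutative Noetherian rings such that $\Spec B\to\Spec R$ is an h cover, and $A$ is an arbitrary associative $R$-algebra.

The first lemma is the known existence of sections over valuation rings \cite{GL01,GK15}. For the passage to discrete valuation rings in its proof, compare \cite[Theorem 2.8]{Ryd10}.

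\begin{lemma}\label{lem:section}
Let $V$ be an $R$-algebra which is a valuation ring with algebraically closed fraction field. Then there is an $R$-algebra map $B\to V$.
\end{lemma}

\begin{proof}
Let $\fm$ be the maximal ideal of $V$. Monic polynomials over $V$ split into linear factors. So $k:=V/\fm$ is algebraically closed, and every domain which contains $V$ and is integral over it equals $V$. Let $C$ be the quotient of $B\otimes_RV$ by its ideal of $V$-torsion. It suffices to find a $V$-algebra map $C\to V$.

\emph{Step 1: $\fm C\neq C$.} Otherwise $cz=0$ in $B\otimes_RV$, where $0\neq c\in V$ and $z=1-\sum_ib_i\otimes m_i$ with $m_i\in\fm$. This relation already holds in $B\otimes_RS$ for some finitely generated $R$-subalgebra $S\subseteq V$ containing $c$ and the $m_i$. As $S$ is a Noetherian domain, there is a discrete valuation ring $D\supseteq S$ whose maximal ideal contracts to $\fm\cap S$. (See \cite[Tag 00PH]{Sta}; if $\fm\cap S=0$, take power series over $\Frac S$.) On $\Spec(B\otimes_RD)$, the function $z$ is $0$ on the generic fibre and $1$ on the special fibre. So the generic fibre is closed. By submersiveness the generic point of $\Spec D$ is closed, which is absurd.

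\emph{Step 2: lifting a point.} By Step 1 and the Nullstellensatz, there is a $V$-algebra map $\epsilon\colon C\to k$. Choose a minimal prime of $C$ inside $\ker\epsilon$. It consists of zero divisors, so it meets $V$ in $0$. After dividing by it, we may assume that $C=V[x_1,\dots,x_n]$ is a domain containing $V$. Consider the graded domain
\[
C':=V[T,x_1T,\dots,x_nT]\subseteq C[T],
\]
whose graded pieces are finite $V$-modules. Let $\epsilon'\colon C'\to k$ be given by $\epsilon$ and $T\mapsto1$.

Choose homogeneous $y_1,\dots,y_r\in C'$ of positive degree which lift a graded Noether normalization of $C'/\fm C'$. By Nakayama's lemma in each degree, $C'$ is finite over $P:=V[y_1,\dots,y_r]$. The $y_i$ are algebraically independent over $V$: a nonzero relation, divided by a coefficient of least valuation, would give a nonzero relation over $k$. So $P$ is a polynomial ring over $V$, and in particular a normal domain.

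Pick $c_i\in V$ lifting $\epsilon'(y_i)$. By going-down \cite[Theorem 5.16]{AM69}, there is a prime $\fq\subseteq\ker\epsilon'$ of $C'$ lying over $(y_1-c_1,\dots,y_r-c_r)\subseteq P$. The domain $C'/\fq$ is an integral extension of $V$, hence equals $V$. We obtain a $V$-algebra map $C'\to V$ lifting $\epsilon'$. It sends $T$ to a unit, so it extends to $C'[T^{-1}]$, which contains $C$.
\end{proof}

For a polynomial $g=\sum_{i=0}^da_iT^i$ of degree $d$, write $g^\ast:=\sum_{i=0}^da_iT^{d-i}$.

\begin{lemma}\label{lem:shift}
Let $S$ be a commutative $R$-algebra and let $g\in S[T]$ have degree $d\geq1$. For every complex $M$ of $A_S$-modules there is an exact sequence of complexes of $A_S$-modules
\begin{equation}\label{eq:shift}
0\to N_1\to N_2\to M^{\oplus d}\to N_3\to N_4\to0
\end{equation}
in which $N_1,N_3$ are complexes of $A_{S[T]/(g)}$-modules and $N_2,N_4$ are complexes of $A_{S[T]/(g^\ast)}$-modules.
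\end{lemma}

\begin{proof}
Define endomorphisms of the complex $M^{(\NN)}$ by
\[
u(m_0,m_1,\dots)=(0,m_0,m_1,\dots),\qquad v(m_0,m_1,\dots)=(m_1,m_2,\dots).
\]
Since $vu=1$, we have $v^d\circ g(u)=g^\ast(v)$. The map $v^d$ is surjective with kernel $M^{\oplus d}$. So the kernel--cokernel sequence of this composite is
\[
0\to\ker g(u)\to\ker g^\ast(v)\to M^{\oplus d}\to\coker g(u)\to\coker g^\ast(v)\to0.
\]
Let $T$ act by $u$ on the kernel and cokernel of $g(u)$, and by $v$ on those of $g^\ast(v)$.
\end{proof}

\begin{remark}
The rings $S[T]/(g)$ and $S[T]/(g^\ast)$ are the two standard charts of a hypersurface in $\mathbb{P}^1_S$, and \eqref{eq:shift} plays the role of a Mayer--Vietoris sequence for them. For $M=S=\ZZ$ and $g=2T-1$ it reduces to $0\to\ZZ\to\ZZ[\frac12]\to\ZZ[\frac12]/\ZZ\to0$.
\end{remark}

For $A=R$, the next statement amounts to the affine case of \cite[Proposition 11.25]{BS17}.

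\begin{proposition}\label{prop:build}
Let $\cS\subseteq D(A)$ be the image of $D(A_B)$ under restriction of scalars. Then $D(A)=\gen{\cS}_N$ for some integer $N$.
\end{proposition}

\begin{proof}
Call a commutative $R$-algebra $S$ \emph{good} if the image of $D(A_S)$ in $D(A)$ is contained in $\gen{\cS}_N$ for some $N$. Then $B$ is good, and we must show that $R$ is. There are three closure properties.
\begin{enumerate}[label=(\roman*)]
\item Every commutative algebra over a good algebra is good.
\item If $I,J\subseteq S$ are ideals with $IJ=0$, and $S/I$ and $S/J$ are good, then $S$ is good.
\item If $g\in S[T]$ has positive degree, and $S[T]/(g)$ and $S[T]/(g^\ast)$ are good, then $S$ is good.
\end{enumerate}
Property (i) is clear. For (ii), use the sequence $0\to MI\to M\to M/MI\to0$, in which $MI$ is killed by $J$. Property (iii) follows from Lemma \ref{lem:shift}.

Suppose that $R$ is not good. Choose an ideal $\fp$ maximal such that $R':=R/\fp$ is not good. Then $R'\neq0$, and $R'/aR'$ is good for every nonzero $a\in R'$. By (ii), $R'$ is a domain. Let $K$ be an algebraic closure of $\Frac R'$. In the rest of the proof, a \emph{subalgebra} is an $R'$-subalgebra of $K$.

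\smallskip
\emph{Claim. Let $S$ be a finitely generated subalgebra and $t\in K^\times$. If $S[t]$ and $S[t^{-1}]$ are good, then so is $S$.}

The domain $F:=S\otimes_{R'}\Frac R'$ is algebraic over a field, so it is a field. Let $g\in S[T]$ be obtained by clearing denominators in the minimal polynomial of $t$ over $F$. The surjection $S[T]/(g)\to S[t]$ becomes an isomorphism after tensoring with $\Frac R'$. Its kernel $J$ is a finitely generated ideal, so $aJ=0$ for some nonzero $a\in R'$. Now $S[T]/(g,a)$ is good by (i), and therefore $S[T]/(g)$ is good by (ii). The polynomial $g^\ast$ is a nonzero scalar multiple of the minimal polynomial of $t^{-1}$, so $S[T]/(g^\ast)$ is good for the same reason. The claim follows from (iii).

\smallskip
Consider the subalgebras which contain no good finitely generated subalgebra. One of them is $R'$, and they are closed under unions of chains. By Zorn's lemma there is a maximal one, say $V$.

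Suppose that $t\in K^\times$ and that neither $t$ nor $t^{-1}$ lies in $V$. Then $V[t]$ and $V[t^{-1}]$ both contain good finitely generated subalgebras. These lie in $S[t]$ and $S[t^{-1}]$, respectively, for a single finitely generated subalgebra $S\subseteq V$. By (i) and the claim, $S$ is good, contrary to the choice of $V$.

Hence $V$ is a valuation ring with fraction field $K$, and Lemma \ref{lem:section} gives an $R$-algebra map $B\to V$. Its image is a finitely generated subalgebra, which is good by (i). This again contradicts the choice of $V$. So $R$ is good.
\end{proof}

\section{Descending generation}\label{sec:descent}

We now combine the two propositions. Fix a separated Noetherian scheme $X$ and a coherent $\cO_X$-algebra $\cA$. Say that a locally Noetherian $X$-scheme $Y$ \textbf{satisfies $(\star)$} if some object of $\Db(\cA_Y)$ is a strong $\oplus$-generator of $\Dqc(\cA_Y)$. We first run the usual \v{C}ech argument, as in \cite{Nee21,Lan24}.

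\begin{lemma}\label{lem:zariski}
Let $Y$ be a locally Noetherian $X$-scheme.
\begin{enumerate}
\item If $Y$ satisfies $(\star)$, then so does every affine open of $Y$.
\item If $Y$ is separated and is covered by affine opens $U_1,\dots,U_r$ which satisfy $(\star)$, then $Y$ satisfies $(\star)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $j\colon U\to Y$ be an affine open. The functor $j^\ast$ preserves coproducts and bounded coherent complexes. It is essentially surjective: if $M$ is a complex of quasi-coherent $\cA_U$-modules, then the termwise pushforward $j_\ast M$ restricts to $M$, and it has quasi-coherent terms because $U$ is Noetherian.

(2) For $\varnothing\neq I\subseteq\{1,\dots,r\}$, let $j_I\colon U_I\to Y$ be the inclusion of the affine open $\bigcap_{i\in I}U_i$. A complex $E$ of quasi-coherent $\cA_Y$-modules has the exact \v{C}ech sequence
\begin{equation}\label{eq:cech}
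0\to E\to\bigoplus_{|I|=1}j_{I\ast}j_I^\ast E\to\cdots\to\bigoplus_{|I|=r}j_{I\ast}j_I^\ast E\to0.
\end{equation}
By (1), there are $H_I\in\Db(\cA_{U_I})$ and an integer $n$ with $\Dqc(\cA_{U_I})=\Gen{H_I}_n$ for all $I$. Apply Proposition \ref{prop:push} to each $H_I$ and add up the resulting modules. This gives a coherent $\cA_Y$-module $G$ and an integer $m$ with $j_{I\ast}H_I\in\Gen{G}_m$ for all $I$. By \eqref{eq:cech}, every $E$ lies in $\Gen{G}_{rnm}$.
\end{proof}

\begin{theorem}\label{thm:main}
The following conditions are equivalent:
\begin{enumerate}
\item $X$ satisfies $(\star)$,
\item $X$ has an fppf covering $\{f_i\colon X_i\to X\}_i$ in which every $X_i$ satisfies $(\star)$,
\item $X$ has a finite h covering $\{f_i\colon X_i\to X\}_i$ in which every $X_i$ satisfies $(\star)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The trivial covering shows that (1) implies (2) and (3). Assume (2) or (3). By Lemma \ref{lem:zariski}(2), it suffices to prove $(\star)$ for each affine open $U\subseteq X$.

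There are finitely many affine opens of the schemes $f_i^{-1}U$ whose disjoint union gives an h cover $f\colon Y\to U$. In case (3), take a finite affine open cover of each $f_i^{-1}U$. In case (2), the $f_i$ are open maps, so we can take finitely many affine opens whose images cover $U$. The scheme $Y$ is affine, and it satisfies $(\star)$ by the two parts of Lemma \ref{lem:zariski}. Write $\Dqc(\cA_Y)=\Gen{H}_n$ with $H\in\Db(\cA_Y)$.

Propositions \ref{prop:build} and \ref{prop:push} now give integers $N,m$ and a coherent $\cA_U$-module $G$ such that
\[
\Dqc(\cA_U)=\gen{f_\ast\Dqc(\cA_Y)}_N\subseteq\Gen{f_\ast H}_{Nn}\subseteq\Gen{G}_{Nnm}.\qedhere
\]
\end{proof}

Next we recover \cite[Theorem C]{DLM24}. We take the members of the covering to be separated and Noetherian, as the Zariski descent invoked in the proof given there also requires. This is needed only to pass from $X$ to the $X_i$. The idea of splitting the diagonal is the one used in \cite{DLM24}, where it is credited to Lank and Olander.

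\begin{theorem}\label{thm:etale}
Let $\{X_i\to X\}_i$ be an \'etale covering by separated Noetherian schemes. Then $X$ satisfies $(\star)$ if and only if every $X_i$ does.
\end{theorem}

\begin{proof}
The `if' direction is contained in Theorem \ref{thm:main}. For the converse, Lemma \ref{lem:zariski} reduces us to an \'etale map of Noetherian rings $R\to S$ and a finite $R$-algebra $A$ with $D(A)=\Gen{G}_n$, where $G$ has bounded and finitely generated cohomology. The multiplication $S\otimes_RS\to S$ splits as a map of $S$-bimodules. So every complex $M$ of $A_S$-modules is a direct summand of $M\otimes_S(S\otimes_RS)=M\otimes_RS$. The functor $-\otimes_RS$ is exact and preserves coproducts. Hence $D(A_S)=\Gen{G\otimes_RS}_n$, and $G\otimes_RS$ has bounded and finitely generated cohomology.
\end{proof}

\section{Small generators}\label{sec:small}

We keep $X$ and $\cA$ as in \S\ref{sec:descent}, and finish with Zariski descent for $\Db(\cA)$. This section is not needed for Theorem \ref{intro:main}. The infinite sums in Proposition \ref{prop:push} are removed by the compactness argument of \cite[Proposition 2.2.4]{BVdB03}, which we recall in the form required.

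\begin{lemma}\label{lem:compact}
If $G$ is a coherent $\cA$-module, then $\Db(\cA)\cap\gen{G^{(\NN)}}_n=\gen{G}_n$.
\end{lemma}

\begin{proof}
It suffices to show that every morphism $P\to F$, with $P\in\Db(\cA)$ and $F\in\gen{G^{(\NN)}}_n$, factors through an object of $\gen{G}_n$; one then applies this to identity morphisms. The category $\Qcoh\cA$ is locally Noetherian, so direct sums of its injective objects are injective. Hence $\operatorname{Hom}(P,G^{(\NN)}[i])=\operatorname{Hom}(P,G[i])^{(\NN)}$, first for coherent modules $P$ and then for all $P\in\Db(\cA)$. This settles the case $n=1$.

Let $n>1$. The assertion passes from $F$ to its direct summands, so we may assume there is a distinguished triangle $F'\to F\to F''$ with $F'\in\gen{G^{(\NN)}}_1$ and $F''\in\gen{G^{(\NN)}}_{n-1}$. By induction, $P\to F''$ factors through some $Q''\in\gen{G}_{n-1}$. Form a distinguished triangle $P'\to P\to Q''$. The composite $P'\to F$ lifts to $F'$, so it factors through some $Q'\in\gen{G}_1$. Then $P\to F$ factors through the cone $Q$ of $P'\to P\oplus Q'$. The octahedral axiom gives a distinguished triangle $Q'\to Q\to Q''$, so $Q\in\gen{G}_n$.
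\end{proof}

The following is \cite[Theorem A]{DLM24}, which extends \cite[Theorem D]{Lan24}.

\begin{theorem}\label{thm:small}
The category $\Db(\cA)$ has a strong generator if and only if $\Db(\cA_U)$ has one for every affine open $U\subseteq X$.
\end{theorem}

\begin{proof}
Let $j\colon U\to X$ be an affine open. An object of $\Db(\cA_U)$ is represented by a bounded complex $M$ of coherent modules. The complex $j_\ast M$ is the filtered union of its subcomplexes of coherent $\cA$-modules, and one of these restricts to $M$. So $j^\ast\colon\Db(\cA)\to\Db(\cA_U)$ is essentially surjective, which gives the `only if' direction.

Conversely, take an affine open cover $U_1,\dots,U_r$ of $X$ and write $\Db(\cA_{U_I})=\gen{H_I}_n$ for all $I$. By Proposition \ref{prop:push}, there are a coherent $G$ and an integer $m$ with $j_{I\ast}H_I\in\gen{G^{(\NN)}}_m$ for all $I$. The sequence \eqref{eq:cech} gives $\Db(\cA)\subseteq\gen{G^{(\NN)}}_{rnm}$. By Lemma \ref{lem:compact}, $\Db(\cA)=\gen{G}_{rnm}$.
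\end{proof}

\end{document}
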